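\documentclass[prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\head}[1]{\par\vspace{0.5cm}\noindent{\bf #1}\par\vspace{0.2cm}}

\begin{document}
\title{Can a black hole keep spinning in an aether wind?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{Introduction}

In July 1887, Michelson and Morley looked for the wind that the motion of the Earth should raise in the aether, and found none. The question has since moved to gravity. Einstein-\AE{}ther theory~\cite{JM} and khronometric gravity, the low-energy limit of Ho\v{r}ava gravity~\cite{BPS}, add to General Relativity (GR) a unit timelike vector that selects a preferred frame. In his centenary survey of tests of GR, Yunes~\cite{Yunes} identified pulsar timing~\cite{Yagi} as the strongest probe of these theories, and black holes as the next laboratory.

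Here we show that an aether wind exerts friction on the rotation of a black hole. We compute the friction in the regime where the aether modes are much faster than light, and draw two consequences. First, measured black hole spins bound Lorentz violation. Under the astrophysical assumptions stated below, the bounds improve on the accepted one by up to three orders of magnitude, for mode speeds of about ten times that of light. Second, black hole binaries lose energy at $-1$ post-Newtonian (PN) order even when they emit no dipole radiation, and spinning binaries depart from GR at $-2.5$PN order.

\head{Tests in the Solar System and with Pulsars}

We set $G=c=1$ and use signature $(-+++)$. GW170817 bounds the coupling to the aether's shear at the $10^{-15}$ level~\cite{GW17}, so we drop it. The remaining Lagrangian is~\cite{Jac}
\begin{equation}
L=\frac1{16\pi}\left[R+c_a\left(a^2-c_S^2\theta^2-c_V^2w^2\right)\right],
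\label{L}
\end{equation}
where $a^\mu$, $\theta$ and $w^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\nabla_\rho u_\sigma$ are the acceleration, expansion and twist of the aether $u^\mu$. In terms of the usual small couplings, $c_S^2=c_\theta/3c_a$ and $c_V^2=c_\omega/2c_a$ are the squared speeds of the spin-0 and spin-1 modes. Khronometric gravity is the case $c_V=\infty$.

The present constraints are summarized in~\cite{KS,KKS}. Cosmic rays require $c_S,c_V\geq1$. The Solar System gives $c_a(1-c_S^{-2})\lesssim2\times10^{-7}$. On the thin strip $c_S\simeq1$ that evades this limit, the triple pulsar gives $c_a<6\times10^{-6}$~\cite{Gupta}, and a recent analysis of J1738+0333 gives a somewhat weaker bound~\cite{Vaglio}. Solitary pulsars~\cite{Shao} would give $c_a\lesssim3\times10^{-9}$ away from the strip if their strong self-gravity could be ignored, but that bound is not adopted in~\cite{KS}. Away from the strip the speeds may be large, and this is the regime we study.

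Static black holes in these theories have a \emph{universal horizon}, which traps signals of any speed~\cite{BJS,BS}. Rotating holes at rest in the aether were constructed in~\cite{BSV,Adam}. The work closest to ours is that of Kovachik and Sibiryakov~\cite{KS} and of Kidnew, Kovachik and Sibiryakov~\cite{KKS}, who solved for non-rotating holes in a steady wind. They found a sensitivity of order $c_a$ that does not depend on the mass, so that binaries of such holes emit no dipole radiation, and they left the role of spin open. A steady wind on a non-rotating hole dissipates nothing. We treat unsteady winds and rotating holes.

\head{Black Holes in an Aether Wind}

Consider a hole of mass $M$ and spin $\bm J=\chi M^2\hat{\bm J}$, whose velocity $\bm v(t)$ relative to the aether varies on timescales much longer than $M$. As in~\cite{KS,KKS}, the couplings are small and the aether is a test field. It is required to be regular at the spin-0 and spin-1 horizons and bounded at the universal horizon. We work to lowest order in $v$, to first order in $\chi$, and to leading order as $c_S,c_V\to\infty$ with any fixed ratio, zero and infinity included.

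\emph{Our result is that the hole gains energy and spin at the mean rates}
\begin{equation}
\dot E=\gamma M^2\left\langle\dot{\bm v}\cdot(\dot{\bm v}-\bm\Omega\times\bm v)\right\rangle,\qquad
\dot J=\gamma M^2\,\hat{\bm J}\cdot\left\langle\bm v\times(\dot{\bm v}-\bm\Omega\times\bm v)\right\rangle,\qquad
\bm\Omega=\frac{16\bm J}{27M^3}.
\label{main}
\end{equation}
\emph{With $p=\sqrt2$, the friction coefficient is}
\begin{equation}
\gamma=\gamma_0\,\zeta\,c_a\,c_e^{1-2p},\qquad
\frac1{c_e^2}=\frac{\sin^2(\pi/8)}{c_S^2}+\frac{\cos^2(\pi/8)}{c_V^2},\qquad 0.92\leq\zeta\leq1,
\label{gamma}
\end{equation}
\begin{equation}
\gamma_0=\frac{3\pi}2\,p(p-1)\,24^{-p}e^{2\Lambda}\left[\frac{\Gamma(p+1)}{\Gamma(p+\frac12)}\right]^2\simeq0.144 .
\label{gamma0}
\end{equation}
The number $\Lambda\simeq0.509$ is defined in Eq.~\eqref{Lambda}. The factor $\zeta$ depends only on $c_S/c_V$, and we find it in closed form when this ratio is $0$, $1$ or $\infty$. In khronometric gravity, $\gamma\simeq0.023\,c_a\,c_S^{-1.83}$.

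In a steady wind, Eq.~\eqref{main} gives $\dot J/J=-\frac{16}{27}\gamma\,|\bm v\times\hat{\bm J}|^2/M$. A rotating hole that moves obliquely to its axis therefore cannot be stationary. The effect is a relative of Zel'dovich's rotational friction~\cite{Zel}, and of the spin-down of a hole in an oblique scalar or magnetic field~\cite{Press,KL}. Here the external field is the velocity itself, so the torque carries no inverse power of the distance to a source.

The derivation is a matched asymptotic expansion in the manner of Starobinsky~\cite{Star}. The use of an AdS$_2$ region and its scaling symmetry follows the treatment of extremal horizons~\cite{FLMV,GZ}. Aethers on AdS$_2$ also appear in~\cite{Eling}.

\head{The Wind outside the Throat}

To first order in $J$, the Kerr metric in coordinates adapted to the resting aether $n=-N\,dt$ is
\[
ds^2=-N^2dt^2+(dl+\beta\,dt)^2+r^2\left[d\vartheta^2+\sin^2\vartheta\,(d\varphi-\varpi\,dt)^2\right],
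\]
with $dl=dr/N$, $N^2-\beta^2=1-2M/r$ and $\varpi=2J/r^3$. The aether equation is $\beta(r^2N')'=c_S^2r^2N[(r^2\beta)'/r^2]'$. As $c_S\to\infty$, its solution is the limiting maximal slicing~\cite{BS},
\[
\beta=\frac{3\sqrt3M^2}{4r^2},\qquad N^2=\Big(1-\frac{r_*}r\Big)^2\Big(1+\frac Mr+\frac{3M^2}{4r^2}\Big),\qquad r_*=\frac{3M}2 .
\]
Near the universal horizon $r=r_*$, the slices form an infinite cylinder with $N=k(r-r_*)=e^{kl}$. We call it the \emph{throat}. Its constants are
\[
k=\sqrt2/r_*,\qquad\beta_*=1/\sqrt3,\qquad\kappa=k\beta_*,\qquad\Omega=\varpi(r_*).
\]
The mode horizons lie in the throat, at $N=\beta_*/c_S$ and $N=\beta_*/c_V$. From now on $c$ denotes the smaller of the two speeds.

The form of the throat survives at finite $c_S$. For $N\sim1/c_S$, the aether equation reduces to $(\beta_*^2-c_S^2N^2)N''=c_S^2N(N'^2-k^2)$. This has the first integral $(\beta_*^2-c_S^2N^2)(N'^2-k^2)$, which must vanish for a solution regular at the spin-0 horizon. Hence $N'=k$ at leading order, and $c_S^2\,n\cdot\nabla\theta=O(1/N)$.

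Rotation leaves $n$ a solution of the khronometric equation at order $\chi$, by parity. At finite $c_V$, the azimuthal equation acquires a bounded source proportional to $N'\varpi'$. It is balanced by a tilt of order $\chi/c_V^2$, with $c_V^2w=O(\chi)$.

Now write $u=\sqrt{1+A^2}\,n+A$, with $A$ tangent to the slices, and let $D$ be the spatial derivative. Expanding $a_\mu=u^\nu(du)_{\nu\mu}$, $\theta$ and $u\wedge du$ gives, up to a divergence,
\begin{align}
\frac{16\pi}{c_a}L_2&=|{\cal L}_nA|^2-c_S^2\left[N^{-1}D\cdot(NA)\right]^2-c_V^2N^2\left|{\rm curl}(A/N)\right|^2+{\cal R},\label{L2}\\
{\cal R}&=2a^2A^2-(a\cdot A)^2+2a^iA^jD_jA_i+c_S^2(n\cdot\nabla\theta)A^2 .\nonumber
\end{align}
The background tilt adds to ${\cal R}$ terms of order $\chi A^2/N$.

At fixed $r$ and large $c$, the second and third terms become constraints. They give $A=ND\psi$ with $D\cdot(N^2D\psi)=0$. The uniform wind is $\psi=-(F/N)\,\bm v\cdot\hat{\bm r}$, where $F/r\to1$ at infinity and, in units $M=1$,
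\[
N^2F''+\frac{2r-3}{r^2}F'-\Big(\frac2{r^2}+\frac{81}{8r^6}\Big)F=0 .
\]
The exponents at $r_*$ are $\pm p$. The negative one is excluded by the matching in the next section.

To find the amplitude of the wind in the throat, put $\xi=1-r_*/r$ and $F=(r-r_*)G$, with $d\ln G/d\xi=(1-\xi)^2y/\xi$. Then
\begin{equation}
(6-4\xi+\xi^2)\left[\xi y'+(1-\xi)^2y^2\right]+(12-10\xi+3\xi^2)\,y-6=0,\qquad y(0)=p-1 .
\label{ric}
\end{equation}
Integrating $\ln G$ inward from $G=1$ at $\xi=1$ gives, as $N\to0$,
\begin{equation}
F\simeq r_*e^{\Lambda}\Big(\frac N{\sqrt2}\Big)^p,\qquad
\Lambda=\frac32(p-1)-\int_0^1\frac{(1-\xi)^2}{\xi}\left[y(\xi)-y(0)\right]d\xi .
\label{Lambda}
\end{equation}
The Taylor series
\[
y=0.41421+0.29983\xi+0.13173\xi^2+0.03391\xi^3-0.00225\xi^4-0.00840\xi^5+\dots
\]
gives $\Lambda\simeq0.62132-(0.09994+0.01098+0.00113-0.00004-0.00008)\simeq0.509$.

A comparison argument bounds $\Lambda$ independently of this series. On the lines $y=p-1+0.29\xi$ and $y=p-1+\xi/2$, the left side of Eq.~\eqref{ric} divided by $\xi$ is, respectively,
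\begin{align*}
&-0.226-3.583\xi+2.389\xi^2-0.008\xi^3-0.264\xi^4+0.084\xi^5,\\
&\phantom{-}4.598-8.311\xi+3.184\xi^2+1.436\xi^3-1.086\xi^4+0.250\xi^5 .
\end{align*}
The first is negative on $[0,1]$. The second is convex and decreases to $0.071$ at $\xi=1$, so it is positive. The solution starts between the two lines and cannot cross either. Thus $0.454<\Lambda<0.525$ and $0.128<\gamma_0<0.149$.

\head{Dissipation in the Throat}

Where $N\sim1/c$, the first term of Eq.~\eqref{L2} matters, because ${\cal L}_n\simeq N^{-1}(\partial_t-\beta_*\partial_l+\Omega\partial_\varphi)$. The first three terms are then all of order $c^2A^2$, while ${\cal R}=O(cA^2)$. The variations of $r$, $\beta$ and $\varpi$ across the region are also of relative order $1/c$. We drop these corrections.

Rotation is then removed by $\varphi\to\varphi-\Omega t$, so a mode $e^{-i\omega t+im\varphi}$ depends on its frequency only through $\nu=(\omega-m\Omega)/\kappa$. In the coordinates
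\[
\tau=-e^{-\kappa t}/\kappa<0,\qquad x=\frac N{\beta_*|\tau|},
\]
the throat is AdS$_2\times S^2$, with metric $-(x/k)^2d\tau^2+dx^2/(kx)^2+r_*^2d\Omega_2^2$. The aether is at rest in it, so the problem is \emph{static} in $\tau$.

Let $Y$ be a normalized dipole harmonic, so that $\nabla^2Y=-k^2Y$ on the throat's sphere. Set $A_l=fY$, $A_a=g\nabla_aY/k$, $X=(f,g)$ and $\delta=x\partial_x$. The expansion and the twist are $k$ times $(\delta+1)f-g$ and $(\delta-1)g-f$. The action is
\[
S={\cal N}\int d\tau\,\frac{dx}x\left[\frac{|\partial_\tau X|^2}x-x\,(\delta+Z)X\cdot\Sigma^{-1}(\delta+Z)X\right],\qquad
Z=\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},
\]
with $\Sigma={\rm diag}(c_S^{-2},c_V^{-2})$ and ${\cal N}=c_ar_*^2/16\pi$. Its equations are
\begin{equation}
(\delta+Z)X=\Sigma\Pi/x,\qquad(\delta-Z)\Pi=\partial_\tau^2X/x .
\label{sys}
\end{equation}
They remain meaningful when one speed is infinite. For a steady wind without rotation, they agree with the throat limit of Eqs.~(3.16) of~\cite{KKS}, with $(f,g)\propto(B_1,\sqrt2B_2)$. The matrix $Z$ has eigenvalue $-p$ on $e=(\sin\frac\pi8,\cos\frac\pi8)$ and $+p$ on the orthogonal unit vector $e_\perp$.

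\emph{Matching.} At large $x$ there are two growing behaviours, $X\sim x^pe$ and $\Pi\sim x^pe_\perp$, and two decaying ones, $X\sim x^{-p}e_\perp$ and $\Pi\sim x^{-p}e$. The first growing one is the wind. The second is fed by the outer constraint forces, which stay finite as $c\to\infty$. In the throat it is smaller by a factor $N\sim1/c$ than the $\Pi\sim x^{p-1}$ driven by the wind, so it drops out. Therefore
\begin{equation}
X=j(\tau)\,x^pe+O(x^{p-2}),\qquad
\Pi=\Big[\frac{j''(\tau)}{2p-1}\,x^{p-1}+\rho(\tau)\,x^{-p}\Big]e+O(x^{p-3}),
\label{asy}
\end{equation}
where $j$ is the source and $\rho$ is the response.

Take $\bm v={\rm Re}(\bm v_0e^{-i\omega t})$ with definite $m$. Up to a constant phase and the time dependence, the outer solution has $X=(4\pi/3)^{1/2}|\bm v_0|\,kF\,(p-1,1)$ in the throat. With Eq.~\eqref{Lambda}, this gives
\begin{equation}
j=j_0|\tau|^{p+i\nu},\qquad|j_0|^2=\frac{16\pi}3\,p(p-1)\,6^{-p}e^{2\Lambda}|\bm v_0|^2 .
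\label{j0}
\end{equation}

\emph{Uniqueness.} Suppose $X=|\tau|^{i\nu}\hat X(N)$, with $\nu$ real, is regular and has only the decaying behaviours at large $x$. As $N\to0$, the bounded solutions are $x^{-i\nu}$ times a constant vector, plus $O(N)$. So $\partial_\tau X$ and $\Sigma\Pi$ are $O(N)$, and $\Pi$ is bounded. The energy
\[
\int_0^\infty\left(|\partial_\tau X|^2+\Pi^\dagger\Sigma\Pi\right)\frac{dx}{x^2}
\]
is then finite, and it is conserved because no flux passes through either end. By scaling it is also proportional to $1/|\tau|$, so it vanishes. This forces $X\propto x^{-i\nu}$, which does not decay unless $X=0$.

The source therefore determines the solution uniquely. The same argument excludes $N^{-p}$ terms from the leading outer solution, since they would dominate the throat with no source to support them.

\emph{Exponential sources.} First take $j=e^{q\tau}$ with $q>0$. By scaling, the solution is $e^{q\tau}X_q$ with $X_q(x)=q^pX_1(x/q)$, and
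\begin{equation}
\rho=-K\,q^{2p+1}e^{q\tau}
\label{K}
\end{equation}
for a constant $K(\Sigma)$. We claim that
\begin{equation}
K=\inf_\Pi\int_0^\infty\left[\,\big|x(\delta-Z)\Pi-x^pe\big|^2+\Pi\cdot\Sigma\Pi\,\right]\frac{dx}{x^2},
\label{var}
\end{equation}
taken over smooth $\Pi$ that vanish near $x=0$ and equal $x^{p-1}e/(2p-1)$ at large $x$.

The integral is finite because $\frac12<p<\frac32$. The Mellin--Plancherel formula gives $\int|(\delta-Z)\Phi|^2dx\geq(p-\frac12)^2\int|\Phi|^2dx$ for compactly supported $\Phi$. The functional is thus coercive and strictly convex, and has a unique minimizer in the completed space. With $X_1=x(\delta-Z)\Pi$, its Euler--Lagrange equation is Eq.~\eqref{sys} at $q=1$, and finiteness of the norm enforces Eq.~\eqref{asy}.

Substituting $\Sigma\Pi=x(\delta+Z)(X_1-x^pe)$ and integrating by parts, we find that the minimum is $-\int x^{p-2}e\cdot(X_1-x^pe)\,dx$. Since $\delta(x^pe\cdot\Pi)=x^{p-1}e\cdot X_1$, Eq.~\eqref{asy} identifies this with $-\rho$ at $\tau=0$. This proves the claim.

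\emph{Three solvable cases.} If $c_S=c_V=c$, then $X_1$ is parallel to $e$ and obeys $X_1=c^2x^2(\delta+p+1)(\delta-p)X_1$. The solution is the Bessel function $x^{-1/2}K_{p+1/2}(1/cx)$, whose expansion gives
\begin{equation}
K=K_0\,c^{1-2p},\qquad
K_0=\frac{(2p+1)\,\Gamma(-p-\frac12)}{2^{2p+1}\,\Gamma(p+\frac12)}=\frac{\pi\,4^{-p}}{|\cos\pi p|\,\Gamma(p+\frac12)^2}.
\label{K0}
\end{equation}

If $c_V=\infty$, then $f=(\delta-1)g$, and we put $H=g$, $b=\sqrt5/2$. If $c_S=\infty$, then $g=(\delta+1)f$, and we put $H=f$, $b=\sqrt{13}/2$. In both cases, the component of $\Pi$ belonging to the finite speed $c$ is $c^2x(\delta^2-p^2)H$. Eliminating the other component leaves
\[
\left[(\delta-\tfrac12)^2-b^2\right]H=c^2x^2\left[(\delta+1)^2-p^2\right](\delta^2-p^2)H .
\]
Shifting $s$ by 2 shows that this is solved by
\[
H\propto\int_{{\rm Re}\,s=3/2}(2cx)^s\,
\frac{\Gamma(\frac{s-p}2)\,\Gamma(\frac{s+p}2)\,\Gamma(\frac{s+p+1}2)\,\Gamma(\frac{b+1/2-s}2)}
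{\Gamma(\frac{p+1-s}2)\,\Gamma(\frac{s+b+3/2}2)}\,ds .
\]
This function is $O(x^{b+1/2})$ at the origin and has no $x^{p-1}$ term at infinity, so it is the minimizer. The poles at $s=p$ and $s=-p-1$ give $H\propto x^p+\dots+Bc^{-2p-1}x^{-p-1}+\dots$, with
\[
B=-\frac{\pi\,4^{-p}\,\Gamma(-p-\frac12)}{p\,\Gamma(p)^2\,\Gamma(p+\frac12)}\,Q^2,\qquad
Q=\frac{\Gamma\big(\frac{b+p+3/2}2\big)}{\Gamma\big(\frac{b-p+1/2}2\big)} .
\]
The ratio of the components of $e$ is $e_2/e_1=p+1=1/(p-1)$. Hence $K=-(2p+1)(p\pm1)Bc^{1-2p}$, with the upper sign for $c_V=\infty$. That is,
\begin{equation}
\frac K{K_0c^{1-2p}}=\frac{2\pi(p\pm1)}{p\,\Gamma(p)^2}\,Q^2\simeq
\begin{cases}0.15902&(c_V=\infty),\\0.8617&(c_S=\infty).\end{cases}
\label{ends}
\end{equation}

\emph{All other ratios.} Note that $c_e^{-2}=e\cdot\Sigma e$, and define $\zeta$ by $K=\zeta K_0c_e^{1-2p}$. Restricting Eq.~\eqref{var} to $\Pi$ parallel to $e$ gives the equal-speed problem with speed $c_e$. Hence $\zeta\leq1$.

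For the lower bound, $K$ is an infimum of affine functions of $\Sigma$, so it is concave. On the segment $e\cdot\Sigma e={\rm const}$, it is at least the smaller of its two end values. By Eq.~\eqref{ends}, these are $\zeta=0.921$ and $\zeta=0.996$. This proves the bounds in Eq.~\eqref{gamma}. Equation~\eqref{var} also shows that lowering either speed can only increase $K$.

\emph{The physical source.} Put $\mu=-p-i\nu$, so that $-2<{\rm Re}\,\mu<-1$, and superpose exponential solutions:
\[
X=\frac{j_0}{\Gamma(\mu)}\int_0^\infty q^{\mu-1}\left[e^{q\tau}X_q(x)-(1+q\tau)\,x^pe\right]dq .
\]
The subtracted term solves Eq.~\eqref{sys} with $\Pi=0$ and makes the integral converge. The result has source $j_0|\tau|^{-\mu}$. It is smooth for all $\tau<0$ and $x>0$, which includes both mode horizons. Rescaling $q\to xq$ shows that it is bounded as $N\to0$. It is therefore the solution we need, and Eq.~\eqref{K} gives
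\begin{equation}
\rho=-Kj_0\,\frac{\Gamma(p+1-i\nu)}{\Gamma(-p-i\nu)}\,|\tau|^{-p-1+i\nu}.
\label{rho}
\end{equation}

\emph{The fluxes.} The Killing currents of the aether's stress tensor differ from the canonical Noether currents by the divergence of an antisymmetric tensor~\cite{IW}. This does not affect mean fluxes through closed spheres. Because the background is stationary and axisymmetric, the mean fluxes at order $v^2$ are bilinear in the first-order field. They do not depend on $r$, so the fluxes through the event horizon can be computed in the throat. There $\dot E={\cal N}\omega I$ and $\dot J={\cal N}mI$, where
\[
I=-\kappa\,{\rm Im}\left[\,|\tau|\,X^\dagger\Pi+x^{-1}X^\dagger\partial_\tau X\right]
\]
is the conserved flux through a surface of constant $N$, per unit $t$.

Insert Eq.~\eqref{asy} and let $x\to\infty$. The terms in $x^{2p-1}$ cancel, because ${\rm Im}(j^*j')=-\nu|j|^2/|\tau|$ and ${\rm Im}(j^*j'')=(2p-1)\nu|j|^2/\tau^2$. The remainder is $O(x^{2p-3})$ and vanishes. What is left is $I=-\kappa|\tau|\,{\rm Im}(j^*\rho)$. Since $\cos\pi p<0$, Eq.~\eqref{rho} and the reflection formula give
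\[
I=\frac\kappa\pi\,K|j_0|^2\,|\cos\pi p|\,|\Gamma(p+1+i\nu)|^2\sinh\pi\nu .
\]
With Eqs.~\eqref{j0} and~\eqref{K0}, this becomes
\begin{equation}
(\dot E,\dot J)=(\omega,m)\,\frac{\gamma M^2|\bm v_0|^2}2\,\kappa\,
\frac{|\Gamma(p+1+i\nu)|^2\sinh\pi\nu}{\pi\,\Gamma(p+1)^2},
\label{flux}
\end{equation}
with $\gamma$ as in Eqs.~\eqref{gamma} and~\eqref{gamma0}. The last fraction is $\nu+O(\nu^3)$. Summing over modes yields Eq.~\eqref{main}.

The normalization can be checked independently at equal speeds. For $\nu=0$, the regular solution is
\[
X=X_H\,e\,z^{-p/2}\,{}_2F_1\big(-\tfrac p2,\tfrac{1-p}2;1;1-z\big),\qquad z=(\beta_*/cN)^2,
\]
so $|j_0|=|X_H|(2c)^p\,\Gamma(p+\frac12)/[\sqrt\pi\,\Gamma(p+1)]$. Our formula for $I$ then gives $\dot E={\cal N}c\,\omega^2|X_H|^2$ at low frequency. This is the flux of an ingoing wave of amplitude $X_H$ at the common horizon, as it should be.

\head{Astrophysical Tests}

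A hole in a binary cannot keep its axis along the wind. Up to PN corrections~\cite{Gupta}, the wind is the sum of the centre-of-mass velocity and the hole's orbital velocity $\bm v_o$. On a circular orbit, $\langle|\bm v\times\hat{\bm J}|^2\rangle\geq v_o^2/2$ for any spin direction and any centre-of-mass motion. The spin therefore decays on a timescale $T$ with
\begin{equation}
\frac1T\geq\frac8{27}\,\frac{\gamma v_o^2}M ,
\label{T}
\end{equation}
until $\Omega$ is comparable to the orbital frequency. No knowledge of the preferred frame is needed.

As in searches for ultralight bosons~\cite{AD}, an old hole that still spins gives a bound. The two examples below are order-of-magnitude estimates. Both assume that the linear law~\eqref{T} remains roughly valid up to the hole's initial spin.

\emph{The X-ray binary GRO J1655--40} contains a $5.4M_\odot$ hole and a $1.45M_\odot$ donor in a 2.62-day orbit~\cite{Beer}. Thus $v_o\simeq2.1\times10^{-4}$ and $1/T\gtrsim1.5\times10^4\gamma\ {\rm yr}^{-1}$. X-ray timing gives $\chi=0.29$~\cite{Motta}, and spectral fits give more~\cite{Shafee}. The donor is evolved, so we take an age $t\geq10^8$~yr and use the present orbit throughout. We allow a mean accretion rate of $10^{-8}M_\odot$/yr, far above the observational estimate~\cite{vP}. Requiring $0.29\leq e^{-t/T}+2\sqrt3\,T\dot M/M$ gives $T\gtrsim3\times10^7$~yr, or $\gamma\lesssim2\times10^{-12}$.

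\emph{Merging black holes} give a bound that involves no accretion. Let $M_t=m_1+m_2$, $\eta=m_1m_2/M_t^2$ and $V=(M_t\omega_{\rm orb})^{1/3}$. An inspiral that starts at $V_0$ lasts $t=5M_t/(256\eta V_0^8)$. Integrating Eq.~\eqref{T} along it gives
\[
\ln\frac{\chi_{1,\rm initial}}{\chi_{1,\rm final}}\geq\frac5{648}\,\frac{M_tm_2}{m_1^2}\,\frac\gamma{V_0^6}.
\]
The spin is a small fraction of the orbital angular momentum at $V_0$, so losing it barely alters the inspiral. GW151226 had masses of $14.2M_\odot$ and $7.5M_\odot$, and at least one spin above $0.2$~\cite{GW15}. Assigning that spin to the heavier hole gives the weaker limit, $\gamma\lesssim10^{-13}(t/10^8\,{\rm yr})^{-3/4}$. The duration $t$ of the circular inspiral is not measured, so this limit is conditional on it.

Equation~\eqref{gamma} converts these limits into the following upper bounds on $c_a$.
\begin{center}
\begin{tabular}{lccc}
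\hline\hline
Speeds & Solar System & GRO J1655--40 & GW151226 ($t=10^8$ yr)\\
\hline
$c_S=c_V=10$ & $2\times10^{-7}$ & $9\times10^{-10}$ & $5\times10^{-11}$\\
$c_S=10$, $c_V=\infty$ & $2\times10^{-7}$ & $6\times10^{-9}$ & $3\times10^{-10}$\\
$c_S=30$, $c_V=\infty$ & $2\times10^{-7}$ & $4\times10^{-8}$ & $2\times10^{-9}$\\
$c_S=100$, $c_V=\infty$ & $2\times10^{-7}$ & $4\times10^{-7}$ & $2\times10^{-8}$\\
\hline\hline
\end{tabular}
\end{center}
The last three rows also hold for any large finite $c_V$, since lowering $c_V$ increases the friction. In khronometric gravity, cosmology requires $c_ac_S^2\lesssim2\times10^{-3}$~\cite{KS}. Combined with the merger bound $c_a\lesssim4\times10^{-12}c_S^{1.83}$, this gives $c_a\lesssim6\times10^{-8}$ throughout the fast regime.

\head{Future Tests with Gravitational Waves}

The energy in Eq.~\eqref{main} is drawn from the orbit. Consider a circular binary with aligned spins, and define ${\cal S}=M_t(\chi_1/m_1+\chi_2/m_2)$. Each hole absorbs $\gamma m_i^2v_i^2\,\omega_{\rm orb}(\omega_{\rm orb}-\Omega_i)$, where $m_iv_i=\eta M_tV$. Relative to the quadrupole luminosity $\frac{32}5\eta^2V^{10}$, the leading term at each order in spin is
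\[
\frac{\dot E_{\rm abs}}{\dot E_{\rm GW}}=\frac5{16}\,\gamma\,V^{-2}-\frac5{54}\,\gamma\,{\cal S}\,V^{-5}.
\]
Both terms appear five PN orders earlier than their counterparts for horizon absorption in GR~\cite{PS,TMT}.

In the stationary-phase approximation, a relative flux correction $\epsilon V^n$ multiplies the leading phase $3/(128\eta V^5)$ by $1-40\epsilon V^n/[(n-5)(n-8)]$. While the corrections are small, we obtain
\[
\delta\Psi=\frac{3\gamma}{128\eta}\left[-\frac5{28}\,V^{-7}+\frac{10}{351}\,{\cal S}\,V^{-10}\right].
\]
These are parametrized post-Einsteinian terms~\cite{ppE} with exponents $-7$ and $-10$.

The first term is present even for identical non-spinning holes, whose dipole radiation vanishes. It also dominates in mixed binaries when the modes are fast. With sensitivities of order $c_a$, the dipole flux scales as $c_ac^{-3}$~\cite{Gupta}, whereas absorption scales as $c_ac^{-1.83}$. Waveforms built from sensitivities alone therefore miss the leading dissipative correction in this regime. The second term grows rapidly at low frequency, which favours long inspirals observed from space.

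\head{Gone with the Wind}

Our calculation has three limits. It is a leading-order matched expansion, whose relative corrections are of order $1/c$, up to logarithms, by power counting; we have not proved remainder estimates. It is linear in the spin, so applying it to rapidly rotating holes is an extrapolation. And it does not cover the strip $c_S\simeq1$. Setting $c_S=1$ in our formula would suggest $c_a\lesssim10^{-10}$ there, nearly five orders of magnitude below the pulsar bound, but that figure is only an estimate. Solving Eq.~\eqref{L2} at $c_S=1$ on the rotating background would settle it.

Within those limits, the answer to our question is that a black hole cannot keep its spin indefinitely in a wind that changes direction. The friction is positive for every ratio of the two aether speeds, and it acts over the whole life of the hole. Each old black hole that still spins has been carrying out the Michelson--Morley experiment for millions of years.

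\end{document}
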